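\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Cantor}{\mathfrak C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fr}{\mathrm{Fr}_2}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}

\title{Orderable quotients and endomorphisms of braided Higman--Thompson groups}
\author{Claude}
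\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every nontrivial homomorphism from a braided Higman--Thompson group $BV_{d,r}$ to a left-orderable group is injective. In particular, every nontrivial endomorphism of $BV_{d,r}$ is injective. We also show that $BV_{d,r}$ has exactly one action on the line without a global fixed point, up to semiconjugacy, and that every nontrivial action of $BV$ on the circle is faithful. Finally, for every group between $BF_{d,r}$ and $BV_{d,r}$, an endomorphism is injective as soon as its image has finite index or contains a term of the derived series. These results strengthen Zhao's theorems that $BV$ and $BF$ are Hopfian.
\end{abstract}
\maketitle

\section*{Introduction}

A group is \emph{Hopfian} if it is not isomorphic to any of its proper quotients. One can ask for much more, namely that no nontrivial proper quotient even \emph{embed} in the group. This means that every nontrivial endomorphism is injective. Simple groups have the stronger property, but many familiar Hopfian groups do not: it fails for nonabelian free groups of finite rank and for the braid groups $B_n$ with $n\ge3$.

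This paper concerns the braided Thompson group $BV$ of Brin and Dehornoy \cite{Brin07,Deh06}, its pure version $BF$ \cite{BBCS08}, and their $d$-ary analogues with $r$ roots,
\[
 BF_{d,r}\le BT_{d,r}\le BV_{d,r}\qquad(d\ge2,\ r\ge1),
\]
studied by Aroca--Cumplido and Skipper--Wu \cite{AC22,SW23}. Here $BV=BV_{2,1}$ and $BF=BF_{2,1}$. Each of these groups is an extension of a Higman--Thompson group by a directed union $P$ of pure braid groups. Zaremsky studied the normal subgroups of $BV$ and $BF$ and asked whether the two groups are Hopfian \cite[Question~4.7]{Zar18}. Zhao recently settled this.

\begin{thm*}[{Zhao \cite[Theorems A and B]{Zhao26}}]
Every surjective endomorphism of $BV$, or of $BF$, is injective.
\end{thm*}

To our knowledge this is the strongest earlier result on the endomorphisms of these groups. We improve both of its parts. The criterion for labeled Thompson groups, also proved in \cite{Zhao26}, is not considered here.

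\smallskip
\noindent\textbf{The groups $BV_{d,r}$.}
For $BV$, surjectivity can be dropped altogether, and the target can be any group with a left-invariant total order.

\begin{athm}\label{thm:A}
Let $d\ge2$ and $r\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Every nontrivial homomorphism from $BV_{d,r}$ to a left-orderable group is injective.
\item Every nontrivial endomorphism of $BV_{d,r}$ is injective.
\item Every nontrivial homomorphism $BV\to\Homeo(S^1)$ is injective.
\end{enumerate}
\end{athm}

These groups are far from simple, since every term of the lower central series of $P$ is normal. In (ii) one cannot replace ``injective'' by ``bijective'', because $BV_{d,r}$ is isomorphic to some of its proper local subgroups (Subsection~\ref{ss:groups}).

Part (i) is a statement about actions on the line, and we can classify these. Two actions $\rho_1,\rho_2$ of a group on $\R$ without global fixed points are \emph{semiconjugate} if there is a nondecreasing or nonincreasing map $h:\R\to\R$ with $h\rho_1(g)=\rho_2(g)h$ for all $g$.

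\begin{athm}\label{thm:B}
Up to semiconjugacy, $BV_{d,r}$ has exactly one action on $\R$ by orientation-preserving homeomorphisms without a global fixed point.
\end{athm}

\smallskip
\noindent\textbf{The groups between $BF_{d,r}$ and $BV_{d,r}$.}
The group $BF$ retracts onto Thompson's group $F$, so some hypothesis on the image of an endomorphism is needed. A hypothesis weaker than surjectivity suffices, and it works for all intermediate groups at once.

\begin{athm}\label{thm:C}
Let $BF_{d,r}\le E\le BV_{d,r}$, and let $\Phi$ be an endomorphism of $E$. If $\Phi(E)$ has finite index in $E$, or contains a term of the derived series of $E$, then $\Phi$ is injective.
\end{athm}

\begin{acor}\label{cor:D}
Every group between $BF_{d,r}$ and $BV_{d,r}$ is Hopfian. In particular, $BF_{d,r}$, $BT_{d,r}$ and $BV_{d,r}$ are Hopfian for all $d\ge2$ and $r\ge1$.
\end{acor}

\smallskip
\noindent\textbf{Methods and related work.}
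Zhao's proofs use surjectivity to obtain an automorphism of $V$ or $F$, which is then realized by a homeomorphism of the Cantor set. No such automorphism is available for a general endomorphism. We prove Theorems~\ref{thm:A} and~\ref{thm:B} by finding points fixed by large subgroups and then applying Dehornoy's theorem on $\sigma$-positive braids \cite{Deh94}.

The closest earlier rigidity results concern mapping class groups. Mann--Wolff \cite{MW20} classified the circle actions for closed surfaces of genus at least two with one marked point, and Calegari--Chen \cite{CC21} did so for the plane minus a Cantor set. Our passage from subgroups with small support to the stabilizer of a ray follows the general plan of \cite{CC21}. Their theorem does not imply ours, since an action of the countable subgroup $BV$ need not extend to the ambient group. Ba--Clay--Ghaswala \cite{BCG23} characterized the actions of $B_n$ on the line that have the standard translation numbers. The analogue of Theorem~\ref{thm:B} for the lift of Thompson's group $T$ to the line is due to Matte Bon--Triestino \cite{MBT20}.

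For Theorem~\ref{thm:C} we keep Zhao's idea of first controlling linking numbers and then passing to the lower central series. We replace the reconstruction theorem and the computation of equivariant endomorphisms in \cite{Zhao26} by the description of the free quotients of pure braid groups \cite{CS99,CFR12}. This determines the effect of an endomorphism of $P$ on linking numbers with no equivariance assumption (Proposition~\ref{prop:strands}).

\subsection*{AI disclosure}
The proofs and the text were produced by an AI system and have not been independently refereed.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge2$ and $r\ge1$, and abbreviate $\Gamma=BV_{d,r}$, $V=V_{d,r}$ and $F=F_{d,r}$. Groups act on the left. We write $[a,b]=aba^{-1}b^{-1}$ and $G'=[G,G]$, and $\gamma_k(G)$ is the lower central series.

\subsection{Forests, cuts and the group \texorpdfstring{$F$}{F}}

Order $\Cantor=\{1,\dots,r\}\times\{0,\dots,d-1\}^{\mathbb N}$ lexicographically. Its least and greatest points are its \emph{endpoints}. A \emph{cylinder} is the set of points with a given finite prefix, the first coordinate included. A \emph{forest} is a finite $d$-ary forest with $r$ ordered roots. We identify its leaves with the cylinders of the corresponding partition of $\Cantor$. The number of leaves is congruent to $r$ modulo $d-1$.

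The group $V$ consists of the homeomorphisms that send the leaves of one forest to those of another by prefix replacements, and $F$ is its order-preserving subgroup. We use Brown's theorem that $F'$ is an infinite nonabelian simple group \cite[Section~4]{Brown87}.

\begin{defn}
An \emph{interval} is a nonempty clopen convex subset of $\Cantor$. It is \emph{inner} if it contains neither endpoint. A \emph{cut} $t$ is a partition $\Cantor=L_t\sqcup R_t$ into intervals with $L_t<R_t$. Cuts are ordered by inclusion of the sets $L_t$. The \emph{type} of $t$ is the number of cylinders in a partition of $L_t$, taken modulo $d-1$.
\end{defn}

The $d-1$ cuts between the children of a cylinder realize all types. Hence every cylinder contains increasing sequences of cuts with any prescribed finite list of types. Let $F_I$ be the group of elements of $F$ supported in an interval $I$. The stabilizer of a cut $t$ in $F$ is $F_{L_t}\times F_{R_t}$.

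\begin{lem}\label{lem:trans}
\begin{enumerate}[label=(\roman*)]
\item The group $F$ preserves types and is transitive on increasing $k$-tuples of cuts with a given list of types.
\item If $I$ is an inner interval and $f\in F$, then some element of $F'$ agrees with $f$ on $I$.
\end{enumerate}
In particular, $F'$ is transitive on the cuts of each type, and it can move any inner interval into any cylinder.
\end{lem}
\begin{proof}
Elements of $F$ match the leaves of two arbitrarily fine forests in order, so they preserve types. Two tuples with the same types divide $\Cantor$ into corresponding intervals whose numbers of cylinders agree modulo $d-1$. Subdivide until the numbers are equal and match the cylinders in order. This proves (i).

For (ii), take an inner interval $J$ extending beyond $I\cup f(I)$ on both sides. By (i), $f|_I$ extends to some $a\in F_J$, and some $c\in F$ moves $J$ off itself. Then $[a,c]$ agrees with $a$ on $J$.
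\end{proof}

\subsection{The braided groups and their local subgroups}\label{ss:groups}

Elements of $\Gamma$ are classes $[T,b,U]$, where $T,U$ are forests with $n$ leaves and $b\in B_n$. The equivalence relation is generated by \emph{expansion}, which replaces one strand by $d$ parallel strands and adds a caret at each of its ends. The product is $[T,b,U][U,c,W]=[T,bc,W]$. The group $\Gamma$ is finitely generated \cite{AC22,SW23}.

Forgetting the braiding gives an epimorphism $\pi:\Gamma\to V$, where $\pi[T,b,U]$ sends leaves of $U$ to leaves of $T$. We identify $F$ with the subgroup of all $[T,1,U]$. Put $b_T=[T,b,T]$. The map $b\mapsto b_T$ is injective, and we denote the images of $B_n$ and of the pure braid group $PB_n$ by $B_T$ and $PB_T$. Then
\[
 P=\ker\pi=\bigcup_T PB_T,\qquad BF_{d,r}=\pi^{-1}(F),
\]
and the union is directed by refinement. The group $BT_{d,r}$ is the preimage of the subgroup of $V$ preserving the cyclic order. Every element of $\Gamma$ factors as
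\begin{equation}\label{eq:factor}
 [T,b,U]=b_T\,[T,1,U]\in B_TF,
\end{equation}
and $T$ may be chosen to refine any given forest.

Suppose that an interval $I$ is a union of $m$ leaves of a forest. Attach a diagram of $BV_{d,m}$ at these leaves and put a straight strand at every other leaf. This defines the \emph{local subgroup} $\Gamma_I\cong BV_{d,m}$, which depends only on $I$ and contains $F_I$. We have $\Gamma_I\le\Gamma_J$ for $I\subseteq J$, and local subgroups of disjoint intervals commute. Sliding a diagram along parallel strands gives the following rule.

\smallskip
\noindent\emph{Cabling rule.} Let $g=[T,b,U]$, where $b$ arises from another braid by replacing one strand with $m\ge1$ parallel strands. Suppose that these join leaves of $U$ with union $I$ to leaves of $T$ with union $J$. Then $g\Gamma_Ig^{-1}=\Gamma_J$. If also $T=U$ and $I=J$, then $g$ centralizes $\Gamma_I$.
\smallskip

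In particular, if $g\notin P$, then a small cylinder $D$ around a point moved by $\pi(g)$ satisfies
\begin{equation}\label{eq:displace}
 g\Gamma_Dg^{-1}=\Gamma_{D_1}\quad\text{for a cylinder $D_1$ disjoint from $D$.}
\end{equation}

\begin{lem}\label{lem:local}
\begin{enumerate}[label=(\roman*)]
\item If $s<t$ are cuts, then $\Gamma_{L_t}$ and $\Gamma_{R_s}$ generate $\Gamma$.
\item If $I\ne\Cantor$ is an interval and $D$ is a cylinder, then $\Gamma_I$ is conjugate to a subgroup of $\Gamma_D$.
\item The abelianization of $\Gamma$ is finite, and it is trivial if $d=2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $G$ be the subgroup they generate. If $L_s$ and $L_t$ are unions of leaves of $T$, then any two consecutive leaves lie together in $L_t$ or together in $R_s$. Thus $B_T\le G$. Now fix a cut $u$ with $s<u<t$, and let $f\in F$. At least one of $fu<t$ and $fu>s$ holds. By Lemma~\ref{lem:trans}, some $a\in F_{L_t}\cup F_{R_s}$ satisfies $afu=u$. Then $af\in F_{L_u}\times F_{R_u}\le G$. So $F\le G$, and \eqref{eq:factor} gives $G=\Gamma$.

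(ii) Choose $T$ in which $I$ is a union of leaves, say $m$ of them, and $U$ in which $D$ is a union of at least $m$ leaves. Add carets to $U$, or to $T$ outside $I$, until the numbers of leaves agree. Apply the cabling rule to a diagram that joins the leaves of $I$ by parallel strands to $m$ consecutive leaves in $D$.

(iii) We first show that the subgroup $G$ generated by all the $B_T$ is $\Gamma$. Let $W_n$ be the forest with $n$ leaves obtained by always splitting the first leaf. By \eqref{eq:factor}, it suffices to prove $[T,1,W_n]\in G$ for all $T$. We induct on the number of carets, the case of no carets being trivial. Let $T$ come from a forest $T_0$ with $m$ leaves by splitting leaf $i$. Choose $b\in B_m$ joining leaf $i$ of $T_0$ to the first leaf of $W_m$. By induction, $[T_0,b,W_m]\in G$. Expanding that strand writes this element as $[T,c,W_n]=c_T[T,1,W_n]$, which completes the induction.

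The elements $(\sigma_i)_T$ with a fixed number $n$ of leaves are all conjugate. Let $e_n$ be their class in the abelianization. For $n\ge3$, expanding the last strand of $\sigma_1$ gives $e_n=e_{n+d-1}$. Call this common class $e$. Expanding both crossing strands of $\sigma_1$ gives $e_n=d^2e$ for all $n\ge2$. So $e$ generates the abelianization and $(d^2-1)e=0$. Expanding the first strand of $\sigma_1^2$ gives $2e=2de$. For $d=2$ these relations force $e=0$.
\end{proof}

\subsection{Strand deletion and linking numbers}

Let $S\subset\Cantor$ be finite. Write $p\in P$ as $b_T$, with the points of $S$ in distinct leaves of $T$, and delete the strands whose leaves miss $S$. The result is unchanged by expansion, so we obtain a homomorphism
\[
 \partial_S:P\longrightarrow PB_{|S|}.
\]
It maps $P\cap\Gamma_I$ onto $PB_{|S|}$ if $S\subseteq I$, and kills $P\cap\Gamma_I$ if $S\cap I=\varnothing$. For $f\in F$ we have $\partial_{f(S)}(fpf^{-1})=\partial_S(p)$.

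For $x\ne y$, the \emph{linking number} is $\ell_{xy}=\partial_{\{x,y\}}:P\to PB_2=\Z$. Put $\ell_{xx}=0$. Linking numbers are the coordinates on the abelianization $\Z^{\binom n2}$ of $PB_n$. Hence the $\ell_{xy}$, indexed by two-element subsets of $\Cantor$, are linearly independent in $\Hom(P,\Q)$. For fixed $p\in PB_T$, the function $(x,y)\mapsto\ell_{xy}(p)$ is constant on each product of two leaves of $T$. It is therefore locally constant on all of $\Cantor\times\Cantor$.

\begin{lem}\label{lem:meetsP}
Every nontrivial normal subgroup $N$ of $\Gamma$ meets $P$ nontrivially.
\end{lem}
\begin{proof}
Suppose $g\in N\setminus P$, and take $D$ as in \eqref{eq:displace}. Choose distinct $x,y\in D$ and $a\in P\cap\Gamma_D$ with $\ell_{xy}(a)=1$. Then $[a,g]\in N\cap P$ and $\ell_{xy}([a,g])=1$.
\end{proof}

\section{Positive braids and actions in dimension one}\label{sec:tools}

This section contains the tools for Theorems~\ref{thm:A} and~\ref{thm:B}. Actions on $\R$ and $S^1$ are by orientation-preserving homeomorphisms unless stated otherwise. We regard $B_{n-1}$ as the subgroup $\langle\sigma_1,\dots,\sigma_{n-2}\rangle$ of $B_n$.

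\begin{defn}
A braid is \emph{$i$-positive} if it is represented by a word in $\sigma_1^{\pm1},\dots,\sigma_{i-1}^{\pm1},\sigma_i$ in which $\sigma_i$ occurs. It is \emph{$i$-negative} if its inverse is $i$-positive.
\end{defn}

\begin{thm}[Dehornoy \cite{Deh94,DDRW08}]\label{thm:dehornoy}
The trivial braid is not $i$-positive for any $i$. Every nontrivial element of $B_n$ is $i$-positive or $i$-negative for exactly one $i\le n-1$, and it is not both.
\end{thm}

The theorem is often stated with the lowest index in place of the highest. The automorphism $\sigma_i\mapsto\sigma_{n-i}$ exchanges the two forms. The next lemma is known; see \cite{Deh06,Ish18} for $BV$ and \cite{PT25} for generalizations. We include the short argument.

\begin{lem}\label{lem:LO}
Let $c\in B_m$ be an expansion of an $i$-positive braid $b\in B_n$. Then $c$ is $j$-positive for some $j$, and $j=m-1$ if and only if $i=n-1$. The group $\Gamma$ is left-orderable.
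\end{lem}
\begin{proof}
Take an $i$-positive word for $b$. If the expanded strand is not among the first $i+1$, then $i<n-1$ and the word does not change. Otherwise put $j=i+d-1$. Each letter $\sigma_i$ becomes a positive word with highest index $j$, and every other letter becomes a word with indices below $j$. This proves the first assertion.

The group $F$ acts faithfully by order automorphisms of $\Cantor$, so it has a left order. Declare $[T,b,U]$ positive if $b$ is $i$-positive for some $i$, or if $b=1$ and the element is positive in $F$. This does not depend on the representative. Positive elements form a semigroup. By Theorem~\ref{thm:dehornoy}, the identity is not positive, and exactly one of $g,g^{-1}$ is positive when $g\ne1$.
\end{proof}

For $g=[T,b,U]$ with $b\in B_n$, we may therefore define
\[
 \sgn(g)=\begin{cases}
 1&\text{if $b$ is $(n-1)$-positive,}\\
 -1&\text{if $b$ is $(n-1)$-negative,}\\
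 0&\text{if $b\in B_{n-1}$.}
 \end{cases}
\]
In $BV$, the elements of sign zero form Brin's subgroup $\widehat{BV}$, in the model of \cite{BBCS08}.

The following consequence of Dehornoy's theorem lets us test faithfulness at a single point.

\begin{lem}\label{lem:onepoint}
Let $B_n$ act on $\R$, where $n\ge2$, and suppose that $B_{n-1}$ fixes $y$. Put $\varepsilon=\sign(\sigma_{n-1}y-y)\in\{1,0,-1\}$. Then $\sign(by-y)$ equals $\varepsilon$ for every $(n-1)$-positive $b$, and $-\varepsilon$ for every $(n-1)$-negative $b$. If $\varepsilon\ne0$, the action is faithful.
\end{lem}
\begin{proof}
The case $\varepsilon=0$ is clear, so by reflecting the line assume $\varepsilon=1$. If $gy\ge y$ and $hy\ge y$, then $ghy\ge gy\ge y$, and $ghy>y$ if either hypothesis is strict. An $(n-1)$-positive braid is a product of elements fixing $y$ and at least one copy of $\sigma_{n-1}$. It therefore moves $y$ to the right, and its inverse moves $y$ to the left.

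Let $\delta=\sigma_1\cdots\sigma_{n-1}$, so that $\delta\sigma_j\delta^{-1}=\sigma_{j+1}$ for $j\le n-2$. Conjugation by $\delta^{n-1-i}$ turns an $i$-positive braid into an $(n-1)$-positive one. By Theorem~\ref{thm:dehornoy}, every nontrivial braid thus has a conjugate that moves $y$.
\end{proof}

We use three classical facts; see \cite[Sections~2.1 and~2.2]{Navas11}.
\begin{enumerate}[label=(\alph*)]
\item A countable left-orderable group acts faithfully on $\R$.
\item A group acting freely on $\R$ or $S^1$ is abelian (H\"older's theorem).
\item Let a finitely generated group act on $M=\R$ or $M=S^1$ with no closed discrete orbit. Then there is a unique minimal nonempty closed invariant set. Collapsing the closures of its complementary intervals gives a copy of $M$ on which all orbits are dense.
\end{enumerate}
The next lemma is a standard consequence.

\begin{lem}\label{lem:commuting}
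Let $A,B$ be finitely generated groups with commuting actions on $M=\R$ or $M=S^1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that both have finite abelianization, and that both are perfect if $M=S^1$. Then $A$ or $B$ has a global fixed point.
\item If each has a global fixed point, then they have a common one.
\end{enumerate}
\end{lem}
\begin{proof}
(i) On a closed discrete orbit, $A$ acts through a cyclic group, which is torsion-free if $M=\R$. By hypothesis such an orbit is a fixed point. If there is no such orbit, let $K$ be the minimal set of $A$. By uniqueness $B$ preserves $K$, so it acts on the collapsed copy $\overline M$. The fixed set in $\overline M$ of an element of $B$ is closed and $A$-invariant, hence empty or everything. So the image of $B$ acts freely on $\overline M$. This image is abelian, and torsion-free if $M=\R$, so it is trivial. Thus $B$ preserves each fiber of $M\to\overline M$ and fixes $K$ pointwise.

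(ii) Let $y\in\Fix(B)$. If $y\notin\Fix(A)$, then $B$ preserves the component of $M\setminus\Fix(A)$ containing $y$. An endpoint of that component in $M$ is fixed by both groups.
\end{proof}

\section{Rigidity of the braided Higman--Thompson group \texorpdfstring{$BV_{d,r}$}{BV}}\label{sec:BV}

We first produce points to which Lemma~\ref{lem:onepoint} applies, one braid subgroup at a time. This gives Theorem~\ref{thm:A}. We then find one point that works for all of them, which gives Theorem~\ref{thm:B}.

\subsection{Fixed points and faithfulness}

For a cut $t$, put $\Lambda_t=\Gamma_{L_t}\times\Gamma_{R_t}\le\Gamma$.

\begin{prop}\label{prop:fixed}
Let $\Gamma$ act without a global fixed point on $M$, where either $M=\R$, or $M=S^1$ and $d=2$.
\begin{enumerate}[label=(\roman*)]
\item The sets $\Fix(\Lambda_t)$ are nonempty and pairwise disjoint.
\item Let $T$ have $n\ge3$ leaves, the last of which is $R_t$. Every $x\in\Fix(\Lambda_t)$ is fixed by the subgroup $B_{n-1}$ of $B_T$ and is moved by $(\sigma_{n-1})_T$.
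\end{enumerate}
\end{prop}
\begin{proof}
(i) The local subgroups of two disjoint cylinders are commuting copies of $BV_{d,1}$. By Lemmas~\ref{lem:local}(iii) and~\ref{lem:commuting}(i), one of them has a fixed point. By Lemma~\ref{lem:local}(ii), so does $\Gamma_I$ for every interval $I\ne\Cantor$. Lemma~\ref{lem:commuting}(ii) now gives $\Fix(\Lambda_t)\ne\varnothing$. For $s\ne t$, the groups $\Lambda_s$ and $\Lambda_t$ generate $\Gamma$ by Lemma~\ref{lem:local}(i), so they have no common fixed point.

(ii) The subgroup $B_{n-1}$ lies in $\Gamma_{L_t}$ and so fixes $x$. Suppose that $(\sigma_{n-1})_T$ fixes $x$ too. Then all of $B_T$ does. Let $L_s$ be the first leaf of $T$; since $n\ge3$, we have $s<t$. By the cabling rule, a braid that carries the last strand across all the others conjugates $\Gamma_{L_t}$ to $\Gamma_{R_s}$. Both groups then fix $x$, and Lemma~\ref{lem:local}(i) makes $x$ a global fixed point. This is a contradiction.
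\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) The image of the homomorphism is a nontrivial countable left-orderable group, so it acts faithfully on $\R$. Restrict the resulting action of $\Gamma$ to a component of the complement of its global fixed set. We get an action on a line without a global fixed point, in which the kernel $N$ of the homomorphism acts trivially. By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:onepoint}, every $B_T$ with at least three leaves acts faithfully. Every element of $P$ lies in such a $B_T$, so $N\cap P=1$. Lemma~\ref{lem:meetsP} gives $N=1$.

(ii) This follows from (i) and Lemma~\ref{lem:LO}.

(iii) Since $BV$ is perfect, the action preserves orientation. If it has a global fixed point, remove that point and use (i), noting that $\Homeo_+(\R)$ is left-orderable. Assume then that it has none, and let $p\in P$ act trivially. After expanding, write $p=b_T$, where $b\in PB_n$, $n\ge3$, and two strands of $b$ have linking number zero. Take $x$ as in Proposition~\ref{prop:fixed}(ii), and identify $B_T$ with $B_n$.

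The generator $\sigma_1$ fixes $x$, so each of its conjugates $\sigma_i$ has a fixed point. Thus $\sigma_i$ has a unique lift $\tilde\sigma_i$ to $\R$ with a fixed point, and $\tilde\sigma_i$ fixes the whole preimage of $\Fix(\sigma_i)$. Each Artin relation can be written as $w\sigma_iw^{-1}=\sigma_j$. Conjugating $\tilde\sigma_i$ by any lift of $w$ gives a lift of $\sigma_j$ with a fixed point, which must be $\tilde\sigma_j$. So the lifts define an action of $B_n$ on $\R$.

A preimage of $x$ is fixed by $B_{n-1}$ and moved by $\sigma_{n-1}$, so the lifted action is faithful by Lemma~\ref{lem:onepoint}. The braid $b$ acts by a deck transformation and hence is central in $B_n$. It is therefore a power of the full twist, and all its linking numbers equal the exponent. One of them is zero, so $b=1$. Lemma~\ref{lem:meetsP} finishes the proof.
\end{proof}

\subsection{Uniqueness of the action on the line}

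\begin{prop}\label{prop:sign}
Let $\Gamma$ act on $\R$ without a global fixed point. There are $y\in\R$ and $\varepsilon\in\{1,-1\}$ such that
\[
 \sign(gy-y)=\varepsilon\sgn(g)\qquad(g\in\Gamma).
\]
\end{prop}
\begin{proof}
Fix a forest $T_0$ with $m\ge3$ leaves, and let $R_t$ be its last leaf. In
\[
 z=(\sigma_{m-1}\cdots\sigma_1\sigma_1\cdots\sigma_{m-1})_{T_0},
\]
the last strand winds once around the others, which remain parallel. By the cabling rule, $z$ centralizes $\Lambda_t$. So it preserves the nonempty closed set $\Fix(\Lambda_t)$. By Proposition~\ref{prop:fixed}(ii) and Lemma~\ref{lem:onepoint}, it fixes no point of this set. Hence $\Fix(\Lambda_t)$ has no greatest or least element and is unbounded in both directions. It follows that every $\Lambda_t$-orbit is bounded.

Let $\Omega$ be the set of cuts with the same type as $t$. Choose $x_t\in\Fix(\Lambda_t)$ and put $x_{ft}=fx_t$ for $f\in F$. This is well defined because the stabilizer of $t$ in $F$ lies in $\Lambda_t$. For $s\in\Omega$ we have $x_s\in\Fix(\Lambda_s)$, so these points are distinct. Since $F$ is transitive on increasing pairs in $\Omega$, the map $s\mapsto x_s$ is strictly monotone. Reflect the line if necessary to make it increasing.

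The points $x_s$ with $s>t$ form one orbit of $F_{R_t}\le\Lambda_t$. Therefore
\[
 y=\sup_{s\in\Omega}x_s
\]
is finite. It is fixed by $F$. For any cut $u$, the group $\Gamma_{L_u}$ fixes all $x_s$ with $s>u$, so it fixes $y$ as well.

Let $T$ be any forest with $n\ge2$ leaves. Its subgroup $B_{n-1}$ lies in some $\Gamma_{L_u}$ and so fixes $y$. Put $\varepsilon_T=\sign((\sigma_{n-1})_Ty-y)$. If $g=[T,b,U]$, then $gy=b_Ty$ by \eqref{eq:factor}, and Lemma~\ref{lem:onepoint} gives
\[
 \sign(gy-y)=\varepsilon_T\sgn(g).
\]
The element $(\sigma_{n-1})_T$ has sign $1$, and it has a representative whose first forest is any given refinement $T_1$ of $T$. Thus $\varepsilon_{T_1}=\varepsilon_T$, and all the $\varepsilon_T$ have a common value $\varepsilon$. This value is nonzero because $y$ is not a global fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:LO}, $\Gamma$ acts nontrivially on $\R$, and hence without a global fixed point on some open interval. Let $\rho_1,\rho_2$ be two actions without global fixed points, with points $y_1,y_2$ given by Proposition~\ref{prop:sign}. After a reflection we may assume that the two signs $\varepsilon$ agree. Then $\rho_1(g)y_1\mapsto\rho_2(g)y_2$ is an equivariant order isomorphism between the orbits. Both orbits are unbounded above and below, since a finite supremum or infimum would be a global fixed point. So
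\[
 h(x)=\sup\{\rho_2(g)y_2:\ g\in\Gamma,\ \rho_1(g)y_1\le x\}
\]
defines a nondecreasing map $\R\to\R$, and $h\rho_1(g)=\rho_2(g)h$ for all $g$.
\end{proof}

\section{Endomorphisms of the groups between \texorpdfstring{$BF_{d,r}$ and $BV_{d,r}$}{BF and BV}}\label{sec:BF}

Fix $E$ with $BF_{d,r}\le E\le\Gamma$, and let $E_0$ be the normal closure of $F'$ in $E$. We prove that every endomorphism of $E$ whose image contains $E_0$ is injective. The first step is a reduction to $P$.

\subsection{Normal subgroups and reduction to the pure braid kernel}

The next two lemmas take the place of Zaremsky's alternative for normal subgroups of $BF$ \cite[Theorem~2.1]{Zar18}. The first is Higman's double commutator argument.

\begin{lem}\label{lem:alternative}
A subgroup $N\le E$ normalized by $E_0$ either lies in $P$ or contains $E_0$.
\end{lem}
\begin{proof}
Let $g\in N\setminus P$, and take $D$ as in \eqref{eq:displace}. The group $(F_D)'\cong F_{d,1}'$ is nonabelian, so choose noncommuting $a,b$ in it. The element $ga^{-1}g^{-1}$ commutes with $a$ and $b$, so $[a,b]=[[a,g],b]\in N$. Thus $N\cap F'$ is a nontrivial normal subgroup of $F'$, and $F'\le N$. The same holds for every $E$-conjugate of $N$. Hence $E_0\le N$.
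\end{proof}

\begin{lem}\label{lem:solvable}
The group $E/E_0$ is virtually solvable.
\end{lem}
\begin{proof}
We first show that the image of $P$ is abelian. Let $t$ be a cut and $T$ a forest. By Lemma~\ref{lem:trans}, an element of $F'$ moves $L_t$ into the first leaf of $T$. The local subgroup of that leaf centralizes $PB_T$. So the image of $P\cap\Gamma_{L_t}$ is central in the image of $P$, and the same holds for $R_t$. If $T$ has $n\ge3$ leaves, then $PB_T$ is generated by the standard pure braids $A_{ij}$, and $A_{ij}$ involves only the strands $i,\dots,j$. All generators other than $A_{1n}$ thus have central image. Hence the image of each $PB_T$, and so of $P$, is abelian.

Put $Q=\pi(E)$ and $N=\pi(E_0)$. It remains to show that $Q/N$ is virtually solvable. Fix an inner cylinder $D$, and let $Q_0$ be its pointwise stabilizer in $Q$.

We claim that $Q_0N$ has index at most $d-1$ in $Q$. Given $q_1,\dots,q_d\in Q$, choose a cylinder $D_1$ that each $q_i$ maps onto an inner cylinder by a prefix replacement. For some $i\ne j$, the cuts at the left ends of $q_i(D_1)$ and $q_j(D_1)$ have the same type. The cuts at their right ends then have the same type too. By Lemma~\ref{lem:trans}, some $f\in F'$ restricts to the prefix replacement $q_i(D_1)\to q_j(D_1)$, and some $h\in F'$ maps $D$ into $D_1$. Then $h^{-1}q_j^{-1}fq_ih\in Q_0$. So $q_j^{-1}q_i\in Q_0N$, which proves the claim.

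Let $Z$ be the set of points with finite $Q$-orbit. It is $Q$-invariant and consists of endpoints. Let $Q_1\lhd Q_0$ be the subgroup acting trivially on a neighborhood of $Z$. The germs at an endpoint of the elements of $V$ fixing it form a cyclic group. Hence $Q_0/Q_1$ has an abelian subgroup of index at most two. It now suffices to show that any $a,b\in Q_1$ commute modulo $N$.

Let $A$ be the set of endpoints outside $Z$. Neumann's separation lemma \cite{Neu76} says that, in an action with only infinite orbits, every finite set can be moved off itself. Applied to $\Cantor\setminus Z$, it gives $q\in Q$ such that $q^{-1}(A)$ contains no endpoint. Take an inner interval $I\supseteq q^{-1}(A)$ and $h_1\in F'$ with $h_1(I)\subseteq D$. Then $a_1=h_1^{-1}ah_1$ is the identity on $I$ and near $Z$. So $qa_1q^{-1}$ is the identity near both endpoints, and is supported in an inner interval $J$. Choose $h_2\in F'$ with $h_2(J)\subseteq q(D)$. The conjugate of $a_1$ by $q^{-1}h_2q\in N$ is supported in $D$, and therefore commutes with $b$.
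\end{proof}

\begin{lem}\label{lem:reduction}
Let $\Phi$ be an endomorphism of $E$ with $E_0\le\Phi(E)$. Then $\Phi^{-1}(P)=P$. Moreover, if $D$ is an inner cylinder, then $\partial_S\Phi(P)=PB_{|S|}$ for every finite $S\subset D$.
\end{lem}
\begin{proof}
Put $N=\Phi^{-1}(P)$. The group $E/N\cong\pi\Phi(E)$ contains a copy of $F'$, so it is not virtually solvable. By Lemmas~\ref{lem:alternative} and~\ref{lem:solvable}, $N\le P$. In particular $\ker\Phi\le P$, so $\Phi(E)/\Phi(P)\cong E/P$. This group is not virtually solvable either, so $\Phi(P)$ does not contain $E_0$. But $\Phi(P)$ is normalized by $E_0\le\Phi(E)$. Lemma~\ref{lem:alternative} gives $\Phi(P)\le P$, and thus $N=P$.

It follows that $\Phi(P)=\Phi(E)\cap P\supseteq E_0\cap P$. Choose $f\in F'$ with $f(D)\cap D=\varnothing$. For $p\in P\cap\Gamma_D$ we have $[p,f]\in E_0\cap P$ and $\partial_S[p,f]=\partial_S(p)$. These values exhaust $PB_{|S|}$.
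\end{proof}

\subsection{Free quotients of the pure braid kernel}

Adjoin a formal point $\infty$. Write $\widehat X=X\cup\{\infty\}$ for $X\subseteq\Cantor$, and put $\ell_{x\infty}=\ell_{\infty x}=0$. For distinct $a,b,x,y\in\widehat\Cantor$, define
\[
 c(a,b;x,y)=\ell_{ax}-\ell_{ay}-\ell_{bx}+\ell_{by}\in\Hom(P,\Q).
\]
This is the winding number of the cross-ratio of the four strands. For five distinct points we have
\begin{equation}\label{eq:three}
 c(a,b;x,y)+c(b,e;x,y)+c(e,a;x,y)=0.
\end{equation}
For a four-element set $I\subset\widehat\Cantor$, let $W_I$ be the span of the classes $c(a,b;x,y)$ with $\{a,b,x,y\}=I$. It has dimension two. The same formulas define planes $W_I\le\Hom(PB_n,\Q)$ for four-element subsets $I$ of $\{1,\dots,n,\infty\}$.

Let $\Fr$ be the free group of rank two. We use the following consequence of the computation by Cohen--Suciu \cite{CS99} of the first resonance variety of $PB_n$.

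\begin{thm}[{\cite[Section~3]{CFR12}}]\label{thm:CFR}
For $n\ge3$, the subspaces $\varphi^*\Hom(\Fr,\Q)$, where $\varphi$ ranges over the epimorphisms $PB_n\to\Fr$, are exactly the planes $W_I$.
\end{thm}

In \cite{CFR12} these planes are indexed by the sets $I\setminus\{\infty\}$, which have three or four elements.

\begin{lem}\label{lem:planes}
The subspaces $\varphi^*\Hom(\Fr,\Q)$, where $\varphi$ ranges over the epimorphisms $P\to\Fr$, are exactly the planes $W_I$ with $I\subset\widehat\Cantor$. The plane $W_I$ comes from an epimorphism that factors through $\partial_{I\setminus\{\infty\}}$.
\end{lem}
\begin{proof}
The last assertion is immediate from Theorem~\ref{thm:CFR}. Let $\varphi:P\to\Fr$ be onto, and put $W=\varphi^*\Hom(\Fr,\Q)$. Some $PB_{T_0}$ already maps onto $\Fr$. For each refinement $T$ of $T_0$, the restriction of $W$ to $PB_T$ is $W_{I_T}$, for a unique set $I_T$ of four elements among the leaves of $T$ and $\infty$.

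Let $U$ refine $T$. Restriction from $PB_U$ to $PB_T$ replaces each leaf in a linking number by its ancestor in $T$. If two members $a,b$ of $I_U$ had the same ancestor, then $c(a,b;x,y)$ would restrict to zero. This is impossible, because $W_{I_U}$ restricts onto the plane $W_{I_T}$. Hence passing to ancestors, with $\infty$ fixed, is a bijection $I_U\to I_T$.

The nested leaves determine a four-element set $I\subset\widehat\Cantor$ such that $W$ and $W_I$ have the same restriction to each of these $PB_T$. Given $w\in W$, let $w_T\in W_I$ agree with $w$ on $PB_T$. Restriction to $PB_{T_0}$ is injective on $W_I$, so $w_T$ does not depend on $T$. Thus $w\in W_I$, and $W=W_I$.
\end{proof}

\begin{lem}\label{lem:dependent}
Let $I,J,K$ be distinct four-element subsets of $\widehat\Cantor$. Then $W_I\cap W_J=0$, and the sum $W_I+W_J+W_K$ fails to be direct exactly when $|I\cup J\cup K|=5$. In that case, writing
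\[
 I=\{a,b,x,y\},\qquad J=\{b,e,x,y\},\qquad K=\{e,a,x,y\},
\]
we have $W_I\cap(W_J+W_K)=\Q\,c(a,b;x,y)$.
\end{lem}
\begin{proof}
Regard a linear combination of linking numbers as a weighting of the edges of the complete graph on $\widehat\Cantor$. For $x,y\in\Cantor$, the weight of $xy$ is the coefficient of $\ell_{xy}$. The weight of $x\infty$ is chosen so that the weights at $x$ sum to zero. Whether or not $\infty$ is one of its arguments, $c(a,b;x,y)$ then has weight $1$ on $ax,by$, weight $-1$ on $ay,bx$, and weight $0$ elsewhere.

So an element of $W_I$ is supported on the edges within $I$, gives equal weights to opposite edges, and its three values sum to zero. If it is nonzero, its support contains a four-cycle through all of $I$. This gives $W_I\cap W_J=0$.

In a nontrivial relation $w_I+w_J+w_K=0$, all three terms are therefore nonzero. Each edge of a four-cycle in the support of $w_I$ lies within $I\cap J$ or within $I\cap K$. A proper subset of $I$ contains at most two edges of the cycle, and contains two only if it has three elements. So $I\cap J$ and $I\cap K$ are distinct triples, and $|I\cap J\cap K|=2$. By symmetry $|J\cap K|=3$. Hence $|I\cup J\cup K|=12-9+2=5$.

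Conversely, three four-element subsets of a five-element set have the displayed form, and \eqref{eq:three} is a nontrivial relation. Every element of $W_J+W_K$ has weight zero on $ab$. The elements of $W_I$ with this property are the multiples of $c(a,b;x,y)$.
\end{proof}

We also need a combinatorial fact, proved by the usual analysis of cliques in Johnson graphs.

\begin{lem}\label{lem:johnson}
Let $Y$ be an infinite set and $k\ge1$. Let $\tau$ map the $k$-subsets of $Y$ to $k$-subsets of a set $Z$. Suppose that $\tau$ maps the $k$-subsets of each $(k+1)$-set bijectively onto the $k$-subsets of some $(k+1)$-set. Then there is an injection $\iota:Y\to Z$ with $\tau(I)=\iota(I)$ for all $I$.
\end{lem}
\begin{proof}
The case $k=1$ is immediate, so let $k\ge2$. Distinct $k$-sets that meet pairwise in $k-1$ points either all contain one $(k-1)$-set or all lie in one $(k+1)$-set. For a $(k-1)$-set $H\subset Y$, the sets $\tau(H\cup\{y\})$ with $y\notin H$ form an infinite family of this kind. They therefore share a $(k-1)$-set $\tau_1(H)$.

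Let $I$ be a $k$-set, and choose $y\notin I$. For $i\in I$,
\[
 \tau_1(I\setminus\{i\})=\tau(I)\cap\tau\bigl((I\cup\{y\})\setminus\{i\}\bigr).
\]
By the hypothesis for $I\cup\{y\}$, these are the $k$ distinct $(k-1)$-subsets of $\tau(I)$. By induction, $\tau_1$ is induced by an injection $\iota$. Taking the union over $i$ gives $\tau(I)=\iota(I)$.
\end{proof}

\subsection{Recovering strands and proving injectivity}

\begin{prop}\label{prop:strands}
Let $X\subseteq\Cantor$ be uncountable. Let $\beta$ be an endomorphism of $P$ such that $\partial_S\beta$ is surjective for every finite $S\subset X$. Then there are an injection $\iota:X\to\Cantor$ and a sign $\varepsilon\in\{1,-1\}$ with
\[
 \ell_{xy}\circ\beta=\varepsilon\,\ell_{\iota x,\iota y}\qquad(x,y\in X).
\]
\end{prop}
\begin{proof}
By hypothesis, $\beta^*$ is injective on the span of the $\ell_{xy}$ with $x,y\in X$. For a four-element set $I\subset\widehat X$, take the epimorphism $\varphi$ in the last assertion of Lemma~\ref{lem:planes}. Then $\varphi\beta$ is also onto, so $\beta^*W_I=W_{\tau(I)}$ for some four-element set $\tau(I)\subset\widehat\Cantor$. The map $\tau$ is injective.

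By Lemma~\ref{lem:dependent}, $\tau$ sends the four-element subsets of a five-element set to five distinct sets, any three of which have a union of size five. All five therefore lie in the union of any two of them. Lemma~\ref{lem:johnson} now gives an injection $\iota:\widehat X\to\widehat\Cantor$ with $\beta^*W_I=W_{\iota(I)}$.

The last assertion of Lemma~\ref{lem:dependent} shows that
\[
 \beta^*c(a,b;x,y)=\lambda(a,b;x,y)\,c(\iota a,\iota b;\iota x,\iota y)
\]
for nonzero rational numbers $\lambda(a,b;x,y)$. Any two terms of \eqref{eq:three} are linearly independent. Applying $\beta^*$ to that relation therefore shows that its three terms have the same $\lambda$. The symmetries of $c$ show that $\lambda$ is unchanged by swapping the entries of either pair, or by swapping the pairs. Hence $\lambda$ is unchanged when any one argument is replaced by a new point. Since $X$ is infinite, $\lambda$ is constant.

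Put $p=\iota(\infty)$. We show that $p=\infty$. For distinct $x,y\in X$, set
\[
 \kappa_{xy}=\beta^*\ell_{xy}-\lambda\bigl(\ell_{\iota x,\iota y}-\ell_{\iota x,p}-\ell_{\iota y,p}\bigr).
\]
Since $c(a,\infty;x,y)=\ell_{ax}-\ell_{ay}$, we have $\kappa_{ax}=\kappa_{ay}$. So all the $\kappa_{xy}$ equal one homomorphism $\kappa$.

Let $u\in\Cantor$ be an accumulation point of $\iota(X)\cap\Cantor$. Choose distinct $x_k\in X$ with $\iota x_k\to u$, and pass to a subsequence so that $(x_k)$ converges in $\Cantor$. Fix $g\in P$. By local constancy of linking numbers, for large $k$ we have
\[
 \ell_{x_k,x_{k+1}}(\beta g)=0,\qquad
 \ell_{\iota x_k,\iota x_{k+1}}(g)=0,\qquad
 \ell_{\iota x_k,p}(g)=\ell_{up}(g).
\]
Thus $\kappa=2\lambda\ell_{up}$. The uncountable set $\iota(X)\cap\Cantor$ has two distinct accumulation points $u,v$, so $\ell_{up}=\ell_{vp}$. For $p\in\Cantor$ this contradicts the linear independence of linking numbers. Hence $p=\infty$ and $\kappa=0$.

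We conclude that $\iota(X)\subseteq\Cantor$ and $\ell_{xy}\circ\beta=\lambda\ell_{\iota x,\iota y}$. For $x\ne y$, both $\ell_{xy}\circ\beta$ and $\ell_{\iota x,\iota y}$ have image $\Z$. So $\lambda=\pm1$.
\end{proof}

Such a map $\beta$ need not be injective, as Zaremsky's strand-deleting epimorphism shows \cite[Proposition~4.8]{Zar18}. However, its kernel cannot be a nontrivial normal subgroup of $E$.

\begin{prop}\label{prop:kernel}
In the situation of Proposition~\ref{prop:strands}, for every $g\in P\setminus\{1\}$ there is $f\in F$ with $\beta(fgf^{-1})\ne1$.
\end{prop}
\begin{proof}
Write $g=b_T$ with $b\in PB_n$. Pure braid groups are residually nilpotent \cite{FR88}, so $b\in\gamma_k(PB_n)\setminus\gamma_{k+1}(PB_n)$ for some $k$. In particular $g\in\gamma_k(P)$.

List $2n-1$ points of $\iota(X)$ in increasing order and keep those in odd positions. They form a set $\iota(S)$ with $S\subset X$ and $|S|=n$, and a cylinder lies strictly between any two consecutive ones. By Lemma~\ref{lem:trans}(i), some $f\in F$ carries the $n-1$ cuts between the leaves of $T$ into these cylinders, in order. Then $f^{-1}\iota(S)$ has one point in each leaf of $T$. For $h=fgf^{-1}\in\gamma_k(P)$ we obtain $\partial_{\iota(S)}(h)=b$.

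By Proposition~\ref{prop:strands}, the linking numbers of $\partial_S\beta$ are those of $\partial_{\iota(S)}$, up to a permutation of the strands and a common sign. Conjugation by a braid realizes the permutation, and the automorphism $\sigma_i\mapsto\sigma_i^{-1}$ realizes the sign. So there is an automorphism $\theta$ of $PB_n$ such that $\partial_S\beta$ and $\theta\partial_{\iota(S)}$ agree modulo $\gamma_2(PB_n)$.

Modulo $\gamma_{k+1}$, a commutator of weight $k$ depends only on the classes of its entries modulo $\gamma_2$. The two homomorphisms therefore agree on $\gamma_k(P)$ modulo $\gamma_{k+1}(PB_n)$. Hence
\[
 \partial_S\beta(h)\equiv\theta(b)\not\equiv1\pmod{\gamma_{k+1}(PB_n)},
\]
and $\beta(h)\ne1$.
\end{proof}

\begin{thm}\label{thm:E}
Every endomorphism $\Phi$ of $E$ whose image contains $E_0$ is injective.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:reduction}, $\ker\Phi\le P$, and $\beta=\Phi|_P$ satisfies the hypothesis of Proposition~\ref{prop:strands} with $X$ an inner cylinder. Since $\ker\Phi=\ker\beta$ is normalized by $F$, it is trivial by Proposition~\ref{prop:kernel}.
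\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}]
The infinite nonabelian simple group $F'$ lies in every normal subgroup of finite index in $E$, and in every term of the derived series of $E$. These subgroups are normal, so they contain $E_0$. Every subgroup of finite index contains a normal one. Thus Theorem~\ref{thm:E} implies Theorem~\ref{thm:C}, and the surjective case is Corollary~\ref{cor:D}.
\end{proof}

\end{document}
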